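\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lema]{Remark}

\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The normal holonomy of coisotropic submanifolds]
{The normal holonomy of coisotropic submanifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Di Scala and Vittone that the restricted normal holonomy representation of a coisotropic submanifold of a complex space form is the holonomy representation of a Riemannian symmetric space. The symmetric space is constructed directly, from a quadratic identity for the normal curvature and a single average. The argument is the same for every value of the holomorphic sectional curvature. It uses neither the Hopf fibration, nor the Normal Holonomy Theorem for real space forms, nor Simons' theorems on holonomy systems.
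\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the Normal Holonomy Theorem for coisotropic submanifolds of complex space forms.

Olmos \cite{Ol} discovered that the restricted normal holonomy group of a submanifold of a real space form acts, apart from a trivial summand, as an \emph{$s$-representation}, that is, as the isotropy representation of a semisimple Riemannian symmetric space. We refer to \cite{BCO} for the many uses of this fact. Di Scala and Vittone \cite[Theorem 1]{DV} extended it to the submanifolds of a complex space form which are \emph{coisotropic}, meaning that the complex structure sends normal vectors to tangent vectors. Lagrangian submanifolds are of this type. Their result is the following.

\begin{thm}\label{main}
Let $p$ be a point of a coisotropic submanifold $M$ of a complex space form $\mathbb{S}_c$. There exist a simply connected Riemannian symmetric space $S$ and a linear isometry $\nu_pM\to T_oS$ which carries the restricted normal holonomy group $\Hol^0_p(M,\nabla^\perp)$ onto the holonomy group of $S$ at $o$. In particular, $\Hol^0_p(M,\nabla^\perp)$ is compact and acts as the sum of a trivial representation and an $s$-representation.
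\end{thm}

For $c\neq0$, the proof in \cite{DV} lifts $M$ through the Hopf fibration and shows that the lift has the same restricted normal holonomy. If $c>0$, Olmos' theorem applies to the lift. If $c<0$, the lift is Lorentzian and Olmos' proof has to be adapted to it. That proof, in turn, splits the normal space into irreducible subspaces, shows that the group splits accordingly into compact factors, and applies to each factor a theorem of Simons \cite{Si} on irreducible holonomy systems.

Our proof needs no lift and no splitting. We show that the normal curvature of $M$ satisfies
\[
\sum_{i,j}R^\perp_{e_i,e_j}\wedge R^\perp_{e_i,e_j}=0
\]
for any orthonormal basis $e_i$ of a tangent space (Lemma \ref{identity}). We then show that any connected orthogonal group whose Lie algebra is spanned by elements $B_l$ with $\sum B_l\wedge B_l=0$ is the holonomy group of a symmetric space (Proposition \ref{criterion}). The Ambrose--Singer theorem joins the two statements.

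\medskip

Several ingredients come from earlier work. For real space forms, the displayed identity is a reformulation of the Bianchi identity for the adapted normal curvature tensor of \cite{Ol}. The symmetry \eqref{sym} below is also used in \cite{DV}, where Yano and Kon are cited for it. The vanishing of the trace of an even power of a matrix with anticommuting entries is a familiar device, used for instance in \cite{Ro}. Averaging a curvature tensor goes back to Simons \cite{Si}, and the passage from an invariant curvature tensor to a symmetric space is due to \'E.~Cartan. When the $B_l$ are orthonormal for an invariant inner product, Proposition \ref{criterion} is the criterion of Kostant and of Heintze and Ziller (see \cite{MS}).

The closest precedent for our use of positivity is in Casta\~neda-Montoya and Olmos \cite[Section 2.3]{CO}. They observe that a finite sum of transported adapted tensors is positive semidefinite and has the whole normal holonomy algebra as its image. They use this to study weakly polar actions, while their normal holonomy theorem is obtained by the argument of \cite{Ol}. Semidefinite tensors also appear, together with Simons' theorem, in \cite[Lemma 5.1]{GO}. What we add is the verification of the identity on $M$ itself, and the remark that positivity preserves the whole image under averaging. This remark makes both the irreducible decomposition and Simons' theorem unnecessary.

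\section{Preliminaries and basic facts}

\subsection{Bivectors}
Let $V$ be a Euclidean vector space, and give $\Lambda V$ the induced inner product. We identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by
\[
(x\wedge y)z=\ip{y}{z}x-\ip{x}{z}y .
\]
This identification commutes with linear isometries, and $\ip{B}{x\wedge y}=\ip{By}{x}$. For $B\in\mathfrak{so}(V)$, the symbol $B\wedge B$ denotes the exterior square in $\Lambda^4V$. By the usual formula for the square of a $2$-form,
\begin{equation}\label{square}
\sum_{\mathrm{cyc}(x,y,z)}\ip{B}{x\wedge y}\ip{B}{z\wedge w}
=\tfrac12\ip{B\wedge B}{x\wedge y\wedge z\wedge w}.
\end{equation}

\subsection{Coisotropic submanifolds}
Let $\mathbb{S}_c$ be a K\"ahler manifold of constant holomorphic sectional curvature $c\in\mathbb{R}$, with complex structure $J$ and Levi-Civita connection $\overline\nabla$. Its curvature tensor is
\[
\overline R_{X,Y}=\tfrac c4\bigl(X\wedge Y+JX\wedge JY-2\ip{JX}{Y}J\bigr).
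\]
For a submanifold $M$, we write $\alpha$, $A$, $\nabla^\perp$ and $R^\perp$ for the second fundamental form, the shape operator, the normal connection and its curvature. If $X,Y$ are tangent and $\xi,\zeta$ are normal, the Ricci equation reads
\[
\ip{R^\perp_{X,Y}\xi}{\zeta}=\ip{[A_\xi,A_\zeta]X}{Y}+\ip{\overline R_{X,Y}\xi}{\zeta}.
\]

Suppose that $M$ is coisotropic, so that $J(\nu M)\subset TM$. Then $\ip{J\xi}{\zeta}=0$, and only the middle term of $\overline R$ contributes:
\begin{equation}\label{ricci}
\ip{R^\perp_{X,Y}\xi}{\zeta}=\ip{[A_\xi,A_\zeta]X}{Y}+\tfrac c4\ip{(JX\wedge JY)\xi}{\zeta}.
\end{equation}
Moreover, for normal fields $\xi,\zeta$, the fields $J\xi,J\zeta$ are tangent and $\overline\nabla J=0$, so
\begin{equation}\label{sym}
\ip{A_\xi X}{J\zeta}=\ip{\overline\nabla_XJ\zeta}{\xi}=-\ip{\overline\nabla_X\zeta}{J\xi}=\ip{A_\zeta X}{J\xi}.
\end{equation}

\subsection{Normal holonomy}\label{AS}
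The group $\Hol^0_p(M,\nabla^\perp)$ consists of the $\nabla^\perp$-parallel transports along null-homotopic loops at $p$. It is a connected Lie subgroup of $SO(\nu_pM)$, not known a priori to be closed. By the Ambrose--Singer theorem \cite[Ch.~II, Theorem 8.1]{KN}, its Lie algebra is the linear span of the endomorphisms
\[
\tau_\gamma^{-1}R^\perp_{X,Y}\,\tau_\gamma .
\]
Here $\gamma$ runs over the piecewise smooth paths in $M$ starting at $p$, the map $\tau_\gamma$ is the $\nabla^\perp$-parallel transport along $\gamma$, and $X,Y$ are tangent to $M$ at the endpoint of $\gamma$.

\subsection{Symmetric spaces}\label{cartan}
We recall Cartan's construction \cite[Ch.~XI, \S\S2--3]{KN}. Let $\mathfrak g=\h\oplus V$ be a real Lie algebra with
\[
[\h,\h]\subset\h,\qquad[\h,V]\subset V,\qquad[V,V]\subset\h,
\]
and suppose that $\h$ acts skew-symmetrically for some inner product on $V$. Let $G$ be the simply connected Lie group with Lie algebra $\mathfrak g$, and let $L$ be the connected subgroup with Lie algebra $\h$. It is closed, being the identity component of the fixed group of the involution with differential $\mathrm{id}_\h\oplus(-\mathrm{id}_V)$. With the invariant metric defined by the inner product, $S=G/L$ is a simply connected Riemannian symmetric space with $T_oS=V$. Its curvature at $o$ is $R_{x,y}=-\mathrm{ad}[x,y]|_V$. Its holonomy group is the connected subgroup of $SO(V)$ whose Lie algebra is spanned by the $R_{x,y}$.

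Any simply connected Riemannian symmetric space is the product of a Euclidean space and of irreducible semisimple symmetric spaces. Its holonomy group is the product of the connected isotropy groups of the latter factors \cite[Ch.~10]{Be}. It is therefore compact, and acts as a trivial representation plus an $s$-representation. So the last sentence of Theorem \ref{main} follows from the rest of the statement.

\section{Coisotropic submanifolds: Proof of Theorem \ref{main}}

\subsection{The strategy}
We will show that:
\begin{enumerate}
\item at each point of $M$, the exterior squares of the normal curvature endomorphisms add up to zero;
\item a spanning family of the holonomy algebra with this property produces the required symmetric space.
\end{enumerate}
The first step is a computation at one point, and the second does not involve $M$.

\subsection{An identity for the normal curvature}

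\begin{lema}\label{identity}
Let $M\subset\mathbb S_c$ be coisotropic, let $e_1,\dots,e_m$ be an orthonormal basis of $T_qM$, and put $\Omega_{ij}=R^\perp_{e_i,e_j}\in\Lambda^2\nu_qM$. Then
\[
\sum_{i,j}\Omega_{ij}\wedge\Omega_{ij}=0 .
\]
\end{lema}

\begin{proof}
We compute with matrices whose entries lie in the exterior algebra $\Lambda\nu_qM$. Besides the skew-symmetric matrix $\Omega=(\Omega_{ij})$, consider the symmetric matrix $a$ and the column $u$ with entries
\[
a_{ij}=\alpha(e_i,e_j),\qquad u_i=(Je_i)^\perp .
\]
For $\xi\in\nu_qM$ we have $\ip{a_{ij}}{\xi}=\ip{A_\xi e_i}{e_j}$ and $\ip{u_i}{\xi}=-\ip{e_i}{J\xi}$. Hence
\begin{align*}
\sum_k\ip{(a_{ik}\wedge a_{kj})\xi}{\zeta}
&=\ip{A_\zeta e_i}{A_\xi e_j}-\ip{A_\xi e_i}{A_\zeta e_j}
=\ip{[A_\xi,A_\zeta]e_i}{e_j},\\
\sum_k\ip{(a_{ik}\wedge u_k)\xi}{\zeta}
&=\ip{A_\xi e_i}{J\zeta}-\ip{A_\zeta e_i}{J\xi}.
\end{align*}
Thus equations \eqref{ricci} and \eqref{sym} say, respectively, that
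\[
\Omega=a^2+\tfrac c4\,uu^t,\qquad au=0 .
\]
The entries of $a$ and $u$ have degree one, so they anticommute. This gives $u^ta=-(au)^t=0$ and $u^tu=\sum u_i\wedge u_i=0$. Every term of $\Omega^2$ involving $u$ therefore vanishes, and $\Omega^2=a^4$. Moving the first factor past the other three, we find
\[
\tr a^4=\sum a_{ij}\wedge a_{jk}\wedge a_{kl}\wedge a_{li}
=-\sum a_{jk}\wedge a_{kl}\wedge a_{li}\wedge a_{ij}=-\tr a^4 .
\]
So $\sum\Omega_{ij}\wedge\Omega_{ij}=-\tr\Omega^2=-\tr a^4=0$.
\end{proof}

\subsection{Construction of the symmetric space}

\begin{prop}\label{criterion}
Let $V$ be a Euclidean vector space and let $H\subset SO(V)$ be a connected Lie subgroup, not assumed to be closed. Suppose that its Lie algebra $\h$ is linearly spanned by elements $B_1,\dots,B_N$ such that $\sum_lB_l\wedge B_l=0$. Then there is a simply connected Riemannian symmetric space $S$ with $T_oS=V$ whose holonomy group at $o$ is $H$.
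\end{prop}

\begin{proof}
The group $K=\{k\in O(V):k\h k^{-1}=\h\}$ is compact and contains $H$. Let $dk$ be its Haar measure, and write $k\cdot$ for its action on $\Lambda V$, which is conjugation on $\Lambda^2V=\mathfrak{so}(V)$. Define a linear map $\cR:\Lambda^2V\to\h$ by
\[
\cR(C)=\int_K\sum_l\ip{k\cdot B_l}{C}\;k\cdot B_l\;dk ,
\]
and put $\cR_{x,y}=\cR(x\wedge y)$. This map has three properties.

\smallskip
(i) \emph{Invariance.} Since $dk$ is left invariant, $\cR$ commutes with $K$. Differentiating along $\exp(tC)$, for $C\in\h$, gives
\[
[C,\cR_{x,y}]=\cR_{Cx,y}+\cR_{x,Cy}.
\]

(ii) \emph{The Bianchi identity.} By \eqref{square},
\[
\sum_{\mathrm{cyc}(x,y,z)}\ip{\cR_{x,y}z}{w}
=-\frac12\int_K\Bigl\langle k\cdot\sum_lB_l\wedge B_l,\;x\wedge y\wedge z\wedge w\Bigr\rangle\,dk=0 .
\]

(iii) \emph{The $\cR_{x,y}$ span $\h$.} For $0\ne C\in\h$ we have
\[
\ip{\cR(C)}{C}=\int_K\sum_l\ip{k\cdot B_l}{C}^2\,dk>0 .
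\]
Indeed, the integrand is continuous and non-negative, and it is positive at $k=1$ because the $B_l$ span $\h$. So $\cR|_\h:\h\to\h$ is injective, hence onto.

\smallskip
Now extend the bracket of $\h$ to $\mathfrak g=\h\oplus V$ by
\[
[C,x]=-[x,C]=Cx,\qquad[x,y]=-\cR_{x,y}\qquad(C\in\h,\ x,y\in V).
\]
The Jacobi identity holds for triples with at most one entry in $V$ because $\h$ is a subalgebra of $\mathfrak{so}(V)$. With two entries in $V$ it is (i), and with three it is (ii). Section \ref{cartan} then gives a simply connected symmetric space $S$ with $T_oS=V$ and curvature $\cR$ at $o$. By (iii), its holonomy group is the connected subgroup of $SO(V)$ with Lie algebra $\h$, which is $H$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\h$ be the Lie algebra of $H=\Hol^0_p(M,\nabla^\perp)$. Since $\h$ is finite dimensional, finitely many paths $\gamma_1,\dots,\gamma_r$ suffice in Section \ref{AS}. Choose an orthonormal tangent basis $e^s_1,\dots,e^s_m$ at the endpoint of each $\gamma_s$. Then $\h$ is spanned by the elements
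\[
B_{sij}=\tau_{\gamma_s}^{-1}R^\perp_{e^s_i,e^s_j}\,\tau_{\gamma_s}.
\]
Each $\tau_{\gamma_s}$ is a linear isometry, so Lemma \ref{identity} gives $\sum_{i,j}B_{sij}\wedge B_{sij}=0$ for every $s$. Summing over $s$, we see that Proposition \ref{criterion} applies to $H\subset SO(\nu_pM)$. This proves the theorem. \hfill$\Box$

\begin{rem}
For any submanifold of a real space form, the Ricci equation is $\Omega=a^2$. Omitting $u$ from the argument therefore proves the Normal Holonomy Theorem of \cite{Ol} as well.
\end{rem}

\begin{rem}
Lemma \ref{identity} does not extend to all $CR$-submanifolds. For a totally geodesic $\mathbb{C}P^n\subset\mathbb{C}P^{n+2}$ with $n\geq1$, one has $R^\perp_{X,Y}=-\frac c2\ip{JX}{Y}J$ on a normal space of real dimension four, where $J\wedge J\neq0$. As noted in \cite{DV}, the normal holonomy of this example is not an $s$-representation.
\end{rem}

\end{document}
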